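\documentclass[a4paper,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage[hmargin=1in]{geometry}
\usepackage[british]{babel}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\setenumerate[1]{label={(\arabic*)}}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\newcommand{\fa}{\mathfrak a}\newcommand{\fe}{\mathfrak e}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}
\newcommand{\fj}{\mathfrak j}\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}\newcommand{\fq}{\mathfrak q}
\newcommand{\fr}{\mathfrak r}\newcommand{\fs}{\mathfrak s}
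\newcommand{\ft}{\mathfrak t}\newcommand{\fu}{\mathfrak u}
\newcommand{\fz}{\mathfrak z}
\newcommand{\fso}{\mathfrak{so}}\newcommand{\fsu}{\mathfrak{su}}
\newcommand{\fsl}{\mathfrak{sl}}\newcommand{\fgl}{\mathfrak{gl}}
\newcommand{\gz}{\fg_{\bar0}}\newcommand{\go}{\fg_{\bar1}}
\newcommand{\fshat}{\widehat{\fs}}
\newcommand{\RR}{\mathbb R}\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\OO}{\mathbb O}
\newcommand{\rhob}{\boldsymbol\rho}\newcommand{\kappab}{\boldsymbol\kappa}
\DeclareMathOperator{\ad}{ad}\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\rad}{rad}\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\End}{End}\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Spin}{Spin}\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\SO}{SO}\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\diag}{diag}

\title{Global reconstruction of highly supersymmetric backgrounds}
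\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Beckett's reconstruction theorem builds a homogeneous Lorentzian spin-$R$ manifold from a geometrically realisable, highly supersymmetric filtered subdeformation of a Poincar\'e superalgebra. It assumes that the isotropy subgroup is closed and that the odd part generates the spinor module. We prove that the first assumption always holds, and that the homogeneous space is geodesically complete with second Betti number at most one. In particular, every background of eleven-dimensional supergravity with more than sixteen Killing spinors is locally isometric to a complete homogeneous one. Without realisability the isotropy subgroup can fail to be closed, but only for one family built from $\fsu(3)$, with nine supercharges out of sixteen. We remove the second assumption by shrinking the spinor module. Finally, we show by example that the last caveat of the theorem, the existence of a full Killing superalgebra containing the deformation, cannot be removed.
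\end{abstract}

\tableofcontents

\section{Introduction}

The Killing superalgebra of a supergravity background is formed from its Killing spinors and its infinitesimal symmetries \cite{FMP}. The background is \emph{highly supersymmetric} if the number of Killing spinors exceeds half the rank of the spinor bundle, and the Homogeneity Theorem \cite{FH} then says that it is locally homogeneous. Figueroa-O'Farrill and Santi \cite{FS} showed that in eleven dimensions the Killing superalgebra is a filtered subdeformation $\fg$ of the Poincar\'e superalgebra, and that a highly supersymmetric background can be recovered from it as a quotient $G/H$. Here $G$ is the simply connected group with Lie algebra $\gz$, and $H$ is generated by the isotropy subalgebra. Beckett extended this to all dimensions \cite{B1}, and then to spin-$R$ manifolds and superalgebras containing $R$-symmetries \cite{B2}.

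The reconstruction theorem of \cite{B2}, recalled below as Theorem~\ref{thm:beckett}, has three caveats:
\begin{enumerate}[label=(\alph*)]
\item $H$ is assumed to be closed in $G$;
\item the odd part of $\fg$ is assumed to generate the spinor module;
\item $\fg$ is shown to embed in a Killing superalgebra only if the reconstructed data are \emph{admissible}.
\end{enumerate}
The first is the most serious, since without it the space $G/H$ is not a manifold. It is already present in \cite{FS,B1}. Santi observed that it can be avoided by working locally \cite{Santi}, and the classification programme accordingly proceeds up to local isometry \cite{Santi,DGS}. Closedness is automatic when $\dim G/H\le4$ by a theorem of Mostow \cite{Mostow}, but from dimension five onward there are locally homogeneous metrics which are not locally isometric to any homogeneous space \cite{Kowalski}. We know of no earlier result excluding this behaviour for highly supersymmetric backgrounds, even in eleven dimensions.

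In the present work we settle each caveat. We prove that (a) holds for every geometrically realisable $\fg$, in every dimension and for any number of supercharges, and that $G/H$ is geodesically complete with $b_2(G/H)\le1$. Realisability is almost unnecessary for this. The only possible exceptions have nine supercharges out of sixteen, live in dimensions $7$, $8$ or $9$, and come from a single superalgebra built from $\fsu(3)$. Such exceptions do exist, but none is realisable. Hypothesis (b) can be dropped if the spinor module is replaced by the submodule which the odd part generates. This replacement is proposed in \cite[App.~A]{B2} for graded subalgebras, and we show that it preserves realisability. By contrast, (c) cannot be dropped: we exhibit a realisable $\fg$ satisfying (a) and (b) which embeds in no Killing superalgebra modelled on the same spinor module.

The proof of closedness runs as follows. If $H$ is not closed, its closure contains a two-dimensional torus which acts on the tangent space through roots of $\gz$. High supersymmetry makes the spinor bilinear attached to each null covector degenerate, which prevents the bilinears attached to a spacelike plane from being simultaneously diagonal. This excludes all simple superalgebras as the source of those roots. Only Takiff superalgebras remain, and a count of weights reduces these to $\fsu(3)$. We rely on the structure theory of Kac and Cheng \cite{Kac,Cheng} and on the invariant cone generated by odd squares, as studied by Neeb and Salmasian \cite{NS}. The alternative between simple and Takiff superalgebras appears, when the even part is compact, in the work of Azam and Neeb \cite{AN}. Our use of commuting tangent directions is modelled on Berger's study of normal homogeneous spaces \cite{Berger}.

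The paper is arranged as follows. Section~\ref{sec:background} fixes conventions and recalls the theorem of \cite{B2}. Section~\ref{sec:structure} derives the algebraic consequences of causality. Section~\ref{sec:closed} proves the closedness theorem (Theorem~\ref{thm:closed}) and gives the exceptional example. Section~\ref{sec:reconstruction} proves completeness and the improved reconstruction theorem (Theorem~\ref{thm:main}), applies them to supergravity backgrounds (Corollary~\ref{cor:backgrounds}), and ends with the counterexample to (c) (Theorem~\ref{thm:counter}).

\section{Background}\label{sec:background}

Standard facts about Lie groups, such as the existence of maximal compact subgroups and of invariant Levi factors, can be found in \cite{OV}.

\subsection{Spinors and Dirac currents}

Let $(V,\eta)$ be a Lorentzian vector space of dimension $d\ge3$, with $q(v)=\eta(v,v)$ positive on timelike vectors. We transfer $q$ to $V^*$ by the musical isomorphism $\xi\mapsto\xi^\sharp$. Let $S$ be a real, possibly extended, spinor module, and put $m=\dim S$. Let $\kappa:S\times S\to V$ be a symmetric $\fso(V)$-equivariant map which is \emph{causal}: for $s\ne0$, the vector $\kappa_s=\kappa(s,s)$ is non-zero, future-pointing, and timelike or null. This is the setting of the Homogeneity Theorem. For $\xi\in V^*$ put
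\[
\Gamma_\xi(s,t)=\xi(\kappa(s,t)).
\]
This form is definite when $\xi$ is timelike. The group $R$ of $\fso(V)$-equivariant automorphisms of $S$ preserving $\kappa$ is therefore compact. We write $\fr$ for its Lie algebra, $\Spin^R(V)=\Spin(V)\times_{\ZZ_2}R$, and $\fshat=V\oplus S\oplus(\fso(V)\oplus\fr)$ for the $\fr$-extended Poincar\'e superalgebra.

\begin{lemma}\label{lem:clifford}
\begin{enumerate}
\item Let $\xi,\xi'$ be orthogonal non-null covectors, and let $J$ be the action on $S$ of a generator of the rotations or boosts of their plane. Then $J$ is invertible and $\Gamma_{\xi'}$ is a non-zero multiple of $\Gamma_\xi(J\cdot,\cdot)$. If $\xi,\xi'$ are spacelike of equal length, the kernel of $\Gamma_{\xi+i\xi'}$ on $S_\CC$ is an eigenspace of $J$.
\item $\Gamma_\xi$ is non-degenerate if $q(\xi)\ne0$.
\item If $S'\subseteq S$ has dimension greater than $m/2$, then every future null vector is $\kappa_s$ for some $s\in S'$. In particular $\kappa(S',S')$ spans $V$, and $\Gamma_\xi|_{S'}$ is degenerate for null $\xi$.
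\end{enumerate}
\end{lemma}

\begin{proof}
The operator $J$ has two eigenspaces $S_\pm\subset S_\CC$, with opposite non-zero eigenvalues. The complexified plane is spanned by null eigenvectors $n_\pm$, and by equivariance we may label them so that $\Gamma_{n_\pm}$ is supported on $S_\pm\times S_\pm$. We can scale them so that $\xi=n_++n_-$, and then $\xi'$ is a multiple of $n_+-n_-$. This gives the first claim of (1). Taking $\xi$ timelike gives (2), and the second claim of (1) follows.

For (3), take a boost having the given null vector as an eigenvector. The spaces $S_\pm$ are real and are exchanged by a rotation, so both have dimension $m/2$. One of them is mapped by $\kappa$ into the given null line, and it meets $S'$. Finally, if $\xi$ is null and $\kappa_s=\pm\xi^\sharp$, then $\Gamma_\xi$ is semidefinite with $\Gamma_\xi(s,s)=0$, so $s$ lies in its kernel.
\end{proof}

\subsection{Realisable subdeformations}

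Let $\fa=V\oplus S'\oplus\fh$ be a graded subalgebra of $\fshat$, with $\fh\subseteq\fso(V)\oplus\fr$, which is \emph{highly supersymmetric}: $\dim S'>m/2$. A filtered deformation $\fg$ of $\fa$ has $\go=S'$ and $\gz/\fh=V$. It is \emph{geometrically realisable} \cite[Def.~46]{B2} if $\fh$ acts faithfully on $S'$ and the following holds. There are $\fh$-invariant maps $\beta:V\to\End S$, $\gamma:\odot^2S\to\fso(V)$ and $\rho:\odot^2S\to\fr$ satisfying the cocycle conditions
\begin{equation}\label{eq:cocycle}
2\kappa(s,\beta_vs)+\gamma(s,s)v=0,\qquad \beta_{\kappa_s}s+\gamma(s,s)s+\rho(s,s)s=0\qquad(v\in V,\ s\in S),
\end{equation}
and a linear map $\lambda:V\to\fso(V)\oplus\fr$, such that in a splitting $\gz=V\oplus\fh$ we have, for $s\in S'$,
\begin{equation}\label{eq:real}
\begin{gathered}
[v,s]=\beta_vs+\lambda(v)s,\qquad [s,s]=\kappa_s+\bigl((\gamma+\rho)(s,s)-\lambda(\kappa_s)\bigr),\\
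[v,w]\equiv\lambda(v)w-\lambda(w)v\mod\fh.
\end{gathered}
\end{equation}
In \cite{B2} the map $\rho$ is also normalised. This can be arranged by an $\fh$-equivariant change of $\lambda$, so we ignore it.

On a spin-$R$ manifold with a torsion-free connection $\widehat\nabla$, consider a connection $D$ on the spinor bundle and a symmetric map $\rhob$ from pairs of spinors to infinitesimal $R$-symmetries. Let $\widehat{\mathfrak S}_D$ be the space of $D$-parallel spinors, and $\widehat{\mathfrak V}_{(D,\rhob)}$ the Lie algebra of infinitesimal symmetries of all these data. The pair $(D,\rhob)$ is \emph{admissible} \cite[Def.~18]{B2} if $\widehat\nabla-D$ and $\rhob$ satisfy \eqref{eq:cocycle} at each point, and the bracket $(\kappab+\rhob)(\epsilon,\zeta)$ of any two $D$-parallel spinors lies in $\widehat{\mathfrak V}_{(D,\rhob)}$. Then $\widehat{\mathfrak V}_{(D,\rhob)}\oplus\widehat{\mathfrak S}_D$ is the \emph{Killing superalgebra}, and it is a filtered subdeformation of $\fshat$. At a point $x$, an even element $X$ has a value $\overline X\in V$ and transport data $\Phi(X)\in\fso(V)\oplus\fr$. By \cite[\S3.3]{B2},
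\begin{gather}
[X,s]=\beta_{\overline X}s+\Phi(X)s,\qquad \overline{[X,Y]}=\Phi(X)\overline Y-\Phi(Y)\overline X,\label{eq:transport}\\
\Phi([X,Y])=[\Phi(X),\Phi(Y)]-\widehat R(\overline X,\overline Y),\qquad \Phi([s,s])=(\gamma+\rho)(s,s),\label{eq:transport2}
\end{gather}
where $\beta$, $\rho$ and $\widehat R$ are the values at $x$ of $\widehat\nabla-D$, $\rhob$ and the curvature of $\widehat\nabla$.

From now on $G$ denotes the simply connected group with Lie algebra $\gz$, and $H$ the connected subgroup with Lie algebra $\fh$.

\begin{theorem}[Beckett {\cite[Thm.~53]{B2}}]\label{thm:beckett}
Let $\fg$ be geometrically realisable. Assume that \textup{(a)} $H$ is closed and \textup{(b)} $\Spin(V)\cdot S'$ spans $S$. Then $G/H$ carries a homogeneous spin-$R$ structure, a $G$-invariant torsion-free connection and a $G$-invariant pair $(D,\rhob)$, and there is an injective linear map $\psi:\fg\to\widehat{\mathfrak V}_{(D,\rhob)}\oplus\widehat{\mathfrak S}_D$ preserving parity and brackets. If moreover \textup{(c)} the pair is admissible, then $\psi$ is a strict filtered embedding into the Killing superalgebra.
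\end{theorem}

\subsection{Highly supersymmetric Klein pairs}

It is convenient to work in a slightly larger class.

\begin{definition}
A \emph{highly supersymmetric Klein pair} consists of a finite-dimensional real Lie superalgebra $\fg$, a subalgebra $\fh\subset\gz$, and identifications $\gz/\fh=V$ and $\go=S'\subseteq S$ with $\dim S'>m/2$. We require that $\overline{[s,s]}=\kappa_s$, and that each element of $\fh$ acts on $S'$, and hence on $V$, as some element of $\fso(V)\oplus\fr$.

The pair is \emph{reduced} if $\gz=[\go,\go]$ and $\fh$ acts faithfully on $\go$. It is \emph{of Killing type} if there are linear maps $\beta:V\to\End S$ and $\Phi:\gz\to\fso(V)\oplus\fr$ satisfying \eqref{eq:transport} and
\begin{equation}\label{eq:skew}
\eta(v,\kappa(\beta_vs,s))=0\qquad\text{for all }v\in V,\ s\in S.
\end{equation}
\end{definition}

Every highly supersymmetric filtered subdeformation is such a pair. Killing superalgebras are of Killing type, since \eqref{eq:skew} follows from the first equation of \eqref{eq:cocycle}. So are realisable subdeformations, with $\Phi(X+v)=X+\lambda(v)$.

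Given any pair, let $\fj=[\go,\go]$, so that $\fj+\fh=\gz$. The annihilator $\fz$ of $\go$ in $\fh\cap\fj$ is central in $\fj\oplus\go$. We call $\bigl((\fj/\fz)\oplus\go,(\fh\cap\fj)/\fz\bigr)$ the \emph{reduction}. It is a reduced pair, and it is of Killing type if the original pair is.

\begin{lemma}\label{lem:reduction}
If the isotropy subgroup of the reduction is closed, then $H$ is closed and the two homogeneous spaces are isometric.
\end{lemma}

\begin{proof}
Connected normal subgroups of a simply connected Lie group are closed and simply connected, with simply connected quotient. Let $I\subseteq G$ and $H_I\subseteq I$ be the connected subgroups corresponding to $\fj$ and $\fh\cap\fj$. Then $H_I$ is the preimage of the isotropy subgroup of the reduction, so it is closed, and $I/H_I$ is the homogeneous space of the reduction.

The universal cover $\widetilde H$ acts on $I/H_I$ by conjugation, so $I\rtimes\widetilde H$ acts on it. The addition map $\fj\rtimes\fh\to\gz$ is surjective with kernel $\{(-X,X):X\in\fh\cap\fj\}$, and this kernel acts trivially. Hence $G$ acts transitively on the simply connected manifold $I/H_I$. The stabiliser is closed and connected with Lie algebra $\fh$.
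\end{proof}

\section{Algebraic structure of reduced pairs}\label{sec:structure}

In this section $(\fg,\fh)$ is reduced. For $\xi\in\gz^*$ put $B_\xi(s,t)=\xi([s,t])$. We identify $V^*$ with the annihilator of $\fh$, so that $B_\xi=\Gamma_\xi|_{S'}$ for $\xi\in V^*$. Let $\pi:\gz\to\fl=\gz/\rad\gz$ be the semisimple quotient, and regard $\fl^*$ as a subspace of $\gz^*$.

\subsection{Consequences of causality}

\begin{lemma}\label{lem:positive}
\begin{enumerate}
\item Abelian ideals of $\gz$ are central in $\gz$, and $\fl$ has a compactly embedded Cartan subalgebra.
\item If $X\in\gz$ acts on $\go$ with $X^k\neq0$ and $X^{k+1}=0$, then $(\ad X)^{2k}\gz\not\subseteq\fh$.
\item With $\fn=[\gz,\rad\gz]$, the space $[\fn,[[\fn,\go],\go]]$ is central in $\fg$.
\end{enumerate}
\end{lemma}

\begin{proof}
A future timelike covector is positive on $[s,s]$ for all $s\neq0$. So the convex cone $C$ generated by these elements is closed and contains no line, and it is invariant and spans $\gz$. If $X$ lies in an abelian ideal and $Y\in C$, then $e^{t\ad X}Y=Y+t[X,Y]\in C$ for all $t$, so $[X,Y]=0$. A Lie algebra containing such a cone has a compactly embedded Cartan subalgebra \cite[Lem.~5.2.1]{NS}, and so do its quotients. This proves (1). Part (2) follows from
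\[
(\ad X)^{2k}[s,s]=\tbinom{2k}{k}[X^ks,X^ks].
\]

For (3), recall that $\fn$ is a nilpotent ideal acting nilpotently on every finite-dimensional module. If its lower central series had three or more non-zero terms, the last but one would be abelian, hence central, which is absurd. So $[\fn,\fn]$ is abelian and thus central in $\gz$. By (2), an element of $\fn$ which is central in $\gz$ acts trivially on $\go$. Also $(\ad X)^3\gz=0$ for $X\in\fn$, so $X^2=0$ on $\go$ by (2). Elements of $\fn$ therefore both commute and anticommute on $\go$, and their products vanish there. For $X,X'\in\fn$ we obtain
\[
[X',[Xs,t]]=[Xs,X't].
\]
The left side lies in $\fn$ and the right side commutes with $\fn$. The centre of $\fn$ is an abelian ideal, so this element is central in $\gz$, and hence in $\fg$.
\end{proof}

\subsection{The semisimple quotient}

Let $\Lambda(n)$ be the Grassmann algebra on $\theta_1,\dots,\theta_n$, and $W(n)$ its algebra of derivations. We use the following results over $\CC$.

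\begin{theorem}[Kac {\cite[Thms.~5, 6, Prop.~5.1.2]{Kac}}, Cheng \cite{Cheng}]\label{thm:kac}
Let $\overline\fg$ be a finite-dimensional Lie superalgebra without non-zero solvable ideals. Its minimal ideals have the form $\fm_j=\fs_j\otimes\Lambda(n_j)$ with $\fs_j$ simple, and
\[
\bigoplus_j\fm_j\subseteq\overline\fg\subseteq\bigoplus_j\Der\fm_j,\qquad \Der\fm_j=\bigl(\Der\fs_j\otimes\Lambda(n_j)\bigr)\rtimes W(n_j).
\]
Every constant vector field is the constant term of the $W(n_j)$-component of some element of $\overline\fg$.

A simple Lie superalgebra is a Lie algebra, or basic classical, or periplectic or queer with even part $\fsl_n$ $(n\ge3)$, or one of the Cartan type algebras $W(n)$ $(n\ge3)$, $S(n)$, $\widetilde S(n)$ $(n\ge4)$, $H(n)$ $(n\ge5)$. Odd derivations of basic and periplectic algebras are inner. Those of the queer algebra form $\fgl_n$, in which the inner ones form $\fsl_n$.
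\end{theorem}

We apply this to the quotient $\overline\fg$ of $\fg_\CC$ by its largest solvable ideal.

\begin{proposition}\label{prop:types}
Each $\fm_j$ is basic, periplectic, queer, or a \emph{Takiff} algebra $\fs_j\otimes\Lambda(1)$ with $\fs_j$ a simple Lie algebra. It is stable under complex conjugation, and $\fl=\bigoplus_j\fl_j$, where $(\fl_j)_\CC$ is the semisimple part of $(\fm_j)_{\bar0}$.
\end{proposition}

\begin{proof}
Let $\overline\fn=[\overline\fg_{\bar0},\rad\overline\fg_{\bar0}]$. Since $\overline\fg$ has no centre, Lemma~\ref{lem:positive}(3) gives
\begin{equation}\label{eq:star}
[\overline\fn,[[\overline\fn,\overline\fg_{\bar1}],\overline\fg_{\bar1}]]=0 .
\end{equation}
Fix $\fm=\fs\otimes\Lambda(n)$ and let $\fm^+=\fs\otimes\Lambda^{\ge1}$. The even part of $\fm^+$ is a nilpotent ideal of $\overline\fg_{\bar0}$, so $[\fs_{\bar0},\fm^+_{\bar0}]\subseteq\overline\fn$. Choose odd elements $D_i\in\overline\fg$ with constant terms $\partial/\partial\theta_i$.

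If $n\ge2$, take non-commuting $y,y'$ in a simple subalgebra of $\fs_{\bar0}$. Then $y\theta_1\theta_2$ and $y'\theta_1\theta_2$ lie in $\overline\fn$. The element $[[y\theta_1\theta_2,D_1],D_2]$ equals $\pm y$ modulo $\fm^+$, so it does not commute with $y'\theta_1\theta_2$. This contradicts \eqref{eq:star}.

If $n=1$ and $\fs_{\bar1}\ne0$, then $\fs_{\bar1}\theta\subseteq\overline\fn$. The space $[[\fs_{\bar1}\theta,D_1],\fs_{\bar1}]$ equals $\fs_{\bar0}$ modulo $\fm^+$, so it acts non-trivially on $\fs_{\bar1}\theta$, again contradicting \eqref{eq:star}.

If $n=0$ and $\fs$ is of Cartan type, let $\bigoplus_{k\ge-1}\fs^k$ be the graded algebra of its standard filtration. The space $\fs^2$ is non-zero and has no trivial summand under $[\fs^0,\fs^0]$, so it is represented by elements of $\overline\fn$. By transitivity, $[[\fs^2,\fs^{-1}],\fs^{-1}]$ is a non-zero ideal of $\fs^0$, which is $\fgl_n$, $\fsl_n$ or $\fso_n$. Every such ideal acts non-trivially on $\fs^2$, and \eqref{eq:star} fails once more.

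The image of $\overline\fg$ in $\Der\fm$ is generated by its odd part, so $\fm$ is not a Lie algebra. In the remaining cases, brackets of odd derivations of $\fm$ are inner. Hence $\overline\fg_{\bar0}=\bigoplus_j(\fm_j)_{\bar0}$. By Lemma~\ref{lem:positive}(1), conjugation preserves each simple factor of $\fl_\CC$, and therefore each $\fm_j$.
\end{proof}

For $\xi\in\fl_j^*$, the value $B_\xi(s,s)$ depends only on the image of $s$ in $\Der\fm_j$. Up to a constant factor it is as follows, where in the two middle cases $\xi$ is viewed as a traceless matrix.
\begin{equation}\label{eq:table}
\begin{array}{lll}
\text{type}&\text{image of }s&B_\xi(s,s)\\[2pt]\hline\\[-9pt]
\text{basic}&s\in(\fm_j)_{\bar1}&([x,s],s),\ \text{ where }\xi=(x,\cdot)\\
\text{periplectic}&(b,b')\in\odot^2\CC^n\oplus\wedge^2(\CC^n)^*&\tr(\xi bb')\\
\text{queer}&s\in\fgl_n&\tr(\xi s^2)\\
\text{Takiff}&y_j(s)\theta+c_j(s)\partial_\theta&c_j(s)\,\xi(y_j(s))
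\end{array}
\end{equation}
Here $(\cdot,\cdot)$ is the invariant form of a basic algebra. It is unique up to scale, so we may take it to be real. Likewise we may take the $\fl$-invariant functional $c_j$ to be real.

\subsection{An obstruction on spacelike planes}

\begin{lemma}\label{lem:plane}
There is no spacelike two-plane $P\subset V^*$ for which the forms $B_\xi$, $\xi\in P$, are simultaneously diagonal in a basis of $S'_\CC$, with diagonal entries that are complex multiples of real linear forms on $P$.
\end{lemma}

\begin{proof}
Suppose that $P$ is such a plane, with non-zero diagonal entries $\lambda_i(\xi)$. Let $\xi_0$ be a unit timelike covector orthogonal to $P$. By Lemma~\ref{lem:clifford}(3), the polynomial $\det B_{t\xi_0+\xi}$ vanishes on the null cone of $\RR\xi_0\oplus P$, so it is divisible by $t^2+q(\xi)$. Its lowest non-zero coefficient in $t$ is therefore divisible by $q|_P$.

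The common kernel $E$ of the $B_\xi$ is defined over $\RR$, so $B_{\xi_0}|_E$ is non-degenerate. That coefficient is thus $\det(B_{\xi_0}|_E)\prod_i\lambda_i(\xi)$. A definite quadratic form cannot divide this product.
\end{proof}

\section{Closedness of the isotropy subgroup}\label{sec:closed}

Fix an invariant inner product on $\fsu(3)$. Let $\fe$ be the Lie superalgebra with even part $\fsu(3)\oplus\RR Z\oplus\RR Z'$ and odd part $\fsu(3)\theta\oplus\RR\partial$, in which $Z$ and $Z'$ are central and
\[
[x,y\theta]=[x,y]\theta,\quad[x,\partial]=0,\quad[x\theta,y\theta]=\langle x,y\rangle Z,\quad[\partial,x\theta]=x,\quad[\partial,\partial]=Z'.
\]
The goal of this section is the following result.

\begin{theorem}[Closedness]\label{thm:closed}
Let $(\fg,\fh)$ be a highly supersymmetric Klein pair. Suppose that $H$ is not closed, or that it is closed and $b_2(G/H)\ge2$. Then:
\begin{enumerate}
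\item $\dim S=16$, $\dim S'=9$ and $7\le d\le9$, and the superalgebra of the reduction is $\fe$ or its quotient by a central line;
\item the pair is not of Killing type.
\end{enumerate}
\end{theorem}

By Lemma~\ref{lem:reduction} we may assume that the pair is reduced. We keep this assumption and the hypothesis of the theorem until the proof is complete.

\subsection{A torus in the closure}

Let $\overline H$ be the closure of $H$ and $\overline\fh$ its Lie algebra, so that $[\overline\fh,\overline\fh]\subseteq\fh$. Let $L$ be a maximal compact subgroup of $\overline H$, and $K\supseteq L$ one of $G$. Since $G$ is simply connected, $K$ is semisimple. We identify $\fl$ with a Levi factor of $\gz$ containing $\fk=\operatorname{Lie}K$.

\begin{lemma}\label{lem:torus}
The centre of $L$ contains a two-dimensional torus $T$. The action of its Lie algebra $\ft$ on $V\oplus S'$ is induced by a linear map from $\ft$ to the Lie algebra of a torus in $\Spin^R(V)$.
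\end{lemma}

\begin{proof}
The centre of $L$ has dimension equal to the rank of $\pi_1(L)=\pi_1(\overline H)$. If $H$ is closed, this rank is $b_2(G/H)$, because $\pi_1(G)=\pi_2(G)=0$. Otherwise, integrate $\overline\fh\to\overline\fh/\fh$ to the universal cover of $\overline H$. Since $H$ is dense in $\overline H$, the image of $\pi_1(\overline H)$ is dense in the non-zero vector space $\overline\fh/\fh$. So the rank is at least two in both cases.

Let $N$ be the stabiliser of $S'$ in the identity component of $\Spin^R(V)$. The map $N\to\GL(S')$ is proper, since the action on $S'$ determines that on $V$ and $R$ is compact. Its image is therefore closed and contains $\Ad(\overline H)|_{S'}$. The preimage of $\Ad(T)|_{S'}$ is compact, so it contains a torus mapping onto $\Ad(T)|_{S'}$.
\end{proof}

Thus $\ft$ acts on $S$, preserving $S'$. For a $\ft$-module $W$, write $W=W^T\oplus W^\times$, where $W^\times$ is the sum of the non-zero weight spaces. The space $V^T$ contains a timelike vector, so $V^\times$ is spacelike.

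\begin{lemma}\label{lem:weights}
The space $\fh^\times$ lies in $\rad\gz$, and it embeds as a $T$-module in $(\rad\gz)^\times/\fh^\times$. If $\fh^\times\ne0$, then $\dim V^T\ge2$.
\end{lemma}

\begin{proof}
The ideal $\fu=[\overline\fh,\rad\overline\fh]\subseteq\fh$ acts nilpotently on $V$ and on $\go$. By Lemma~\ref{lem:positive}(2), it acts faithfully on $V$. So if $\fu\neq0$, it is an abelian algebra of null rotations about an $\overline H$-invariant null line $\ell$.

\emph{Step 1: $\fh^\times\subseteq\fu$.} It suffices to show that $T$ centralises each simple factor $\fq$ of an $L$-invariant Levi factor of $\overline\fh$. If $\fq$ acts trivially on $V$, it preserves a definite form on $\go$ and so is compact. A non-compact simple subalgebra of $\fso(V)$ is a standard $\fso(1,k)$ with $k\ge2$ (see \cite{DO}).

Suppose that $\fq$ is compact or that $k\ge3$. Then $L$ normalises a maximal compact subalgebra of $\fq$, which is semisimple and has zero centraliser in $\fq$. It generates a compact subgroup, which lies in $L$ by maximality. So $T$ centralises it, and hence centralises $\fq$.

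Suppose that $\fq=\fso(1,2)$. It preserves no null line, so $\fu=0$ and $\fq$ is a direct factor of $\fh$. As a $\fq$-module, $\gz$ is then the sum of $\fq$, a second copy of the adjoint module, and a trivial module. Since $\wedge^2\fq\cong\fq$, the two adjoint copies form an ideal. It is isomorphic to $\fsl_2(\RR)\oplus\fsl_2(\RR)$, $\fsl_2(\RR)\ltimes\RR^3$ or $\fsl_2(\CC)$. The last is excluded by Lemma~\ref{lem:positive}(1). The other two have no non-zero compact semisimple algebra of derivations, so $K$ centralises $\fq$.

\emph{Step 2: $\pi(\fh^\times)=0$.} Let $0\ne X\in\fu$. Its cube vanishes on $V$, so its square vanishes on $\go$ by Lemma~\ref{lem:positive}(2). Hence $(\ad X)^3\gz=0$. Take $\xi\in\gz^*$ with $B_\xi\ge0$ and put $\xi'=\xi\circ(\ad X)^2$. Then $\xi'$ vanishes on $\fh$, because $\fu$ is an abelian ideal of $\fh$. Moreover
\[
\xi'([s,s])=2B_\xi(Xs,Xs)\ge0,
\]
so $\xi'$ is causal or zero by Lemma~\ref{lem:clifford}(3). It is fixed by the null rotation $X$, so $\xi'^\sharp\in\ell$. Such $\xi$ span $\gz^*$, so this conclusion holds for all $\xi\in\gz^*$.

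By the Jacobson--Morozov theorem, $\pi(X)\in(\ad\pi(X))^2\fl$. The covector in $\fl^*$ which is dual to $\pi(X)$ under the Killing form thus has the form $\xi\circ(\ad X)^2$. It lies on the line dual to $\ell$, on which $T$ acts trivially. So $T$ fixes $\pi(\fu)$ pointwise, and $\pi(\fh^\times)=0$.

Finally, let $v\in V^T$ be timelike. The map $X\mapsto Xv$ is equivariant and injective on $\fu$, and it sends $\fh^\times$ into the image of $\rad\gz$ in $V$. If $\fh^\times\ne0$, then $V^T$ contains both $v$ and $\ell$.
\end{proof}

It follows that
\[
U:=(\fl^*)^\times
\]
annihilates $\fh$, so it is a spacelike subspace of $V^*$. Its weights span $\ft^*$, because $\ft\subseteq\fl$.

\subsection{Reduction to Takiff ideals}

Call $\fm_j$ \emph{active} if $\ft$ projects non-trivially to $\fl_j$.

\begin{proposition}\label{prop:takiff}
All active ideals are of Takiff type, and their functionals $c_j$ are proportional.
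\end{proposition}

\begin{proof}
Suppose first that at least two ideals are active. For each of them, choose a compactly embedded Cartan subalgebra of $\fl_j$ containing the projection of $\ft$, and a root vector $e_j$ on which $\ft$ acts non-trivially. Let $\xi_j\in U$ be dual to $e_j+\bar e_j$. Let $\Sigma_j\subseteq\overline\fg_{\bar1}^*$ be the image of the form $B_{\xi_j}$, viewed as a linear map. Its elements vanish on $\fm_k$ for $k\ne j$.

Which elements of $\Sigma_j$ also vanish on $\fm_j$? By \eqref{eq:table}, in the basic and periplectic cases only zero does. In the queer case such an element is a multiple of the trace. But we may write $\xi_j=aE_{12}+bE_{21}$, and then $E_{33}$ lies in the kernel of $B_{\xi_j}$, so again only zero occurs. In the Takiff case we get the multiples of $c_j$.

Hence $\Sigma_j\cap\Sigma_k=0$ for $j\ne k$, unless both ideals are Takiff and $c_j,c_k$ are proportional. If $\Sigma_j\cap\Sigma_k=0$, the forms $B_{x\xi_j+y\xi_k}$ are simultaneously diagonal with entries $x$, $y$ and $0$. This contradicts Lemma~\ref{lem:plane}.

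Now suppose that just one ideal $\fm_j$ is active and that it is not Takiff. Choose a Cartan subalgebra of $\fk$ containing $\ft$, and two roots of $\fk$ whose restrictions to $\ft$ are independent. The roots in their span form a system of rank two, and none of them vanishes on $\ft$. The real span of the corresponding root spaces contains a two-dimensional abelian subalgebra $P$. Indeed, in type $A_2$ we may take the circulant matrices in $\fsu(3)$ with zero diagonal, and every other system of rank two contains two strongly orthogonal roots.

We have $P\subseteq[\ft,\fk]\subseteq\fl_j$, and elements of $P$ act semisimply with imaginary eigenvalues on finite-dimensional $\fl_j$-modules. Identify $P$ with a plane in $U$, using $(\cdot,\cdot)$ in the basic case and the trace form otherwise. In the basic case, $B_{(x,\cdot)}$ splits over the pairs of weights $\pm\mu$ of $P$ on $(\fm_j)_{\bar1}$, and each block is $\mu(x)$ times a fixed form. In the other two cases we diagonalise $P$ and obtain
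\[
\tr(\xi bb')=-\sum_{i<k}(\xi_i-\xi_k)b_{ik}b'_{ik},\qquad
\tr(\xi s^2)=\sum_i\xi_is_{ii}^2+\sum_{i<k}(\xi_i+\xi_k)s_{ik}s_{ki}.
\]
Each case contradicts Lemma~\ref{lem:plane}.
\end{proof}

\subsection{Counting weights}

Let $\fl_T\supseteq\ft$ be the sum of the active $\fl_j$, let $c$ be their common functional, and put $S_0=\ker c\subset S'$. Choose an $\fl_T$-invariant $\partial\in S'$ with $c(\partial)=1$. The $\fl_T$-component of $[\partial,\cdot]$ maps $S_0$ equivariantly onto $\fl_T$. Choose an equivariant section $y\mapsto y\theta$. Then
\begin{equation}\label{eq:section}
[\partial,y\theta]=y+n(y),\qquad n(y)\in[\fl_T,\rad\gz].
\end{equation}
Define integers by
\[
2r_0=\dim U,\qquad 2r=2r_0+2r_1=\dim V^\times,\qquad\nu=\dim(S')^\times,\qquad z=\dim(S')^T.
\]
Thus $r_0\ge2$ and $2r_1=\dim(\rad\gz)^\times/\fh^\times$.

\begin{lemma}\label{lem:count}
\begin{enumerate}
\item $\nu+z=\dim S'=m/2+1$, and the subalgebra $\fso(U)\subset\fso(V)$ preserves $S_0$.
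\item $\gz^\times\cong\go^\times$ as $T$-modules. Hence $2r\le\nu\le4r-2r_0$, with $\nu=2r$ if $\fh^\times=0$. Also $z\ge\dim\fl_T^T+1\ge3$.
\item $V$ has weights $\alpha,\alpha',\alpha+\alpha'$ with $\alpha,\alpha'$ independent. If $r_0=2$, then $r\ge6$.
\item $2^r$ divides $m$. We have $z\le m/4$, and $z\le3m/16$ if $r\ge4$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $0\neq\xi\in U$. By \eqref{eq:table}, $B_\xi$ has rank at most two and vanishes on $S_0\times S_0$. It is the restriction of the non-degenerate form $\Gamma_\xi$, so its rank is at least $2\dim S'-m$. Hence $\dim S'=m/2+1$, and $S_0$ is its own orthogonal complement for every such $\Gamma_\xi$. Lemma~\ref{lem:clifford}(1) now shows that $JS_0\subseteq S_0$ for the generator $J$ of any plane in $U$.

(2) Let $\mu\ne0$ be a weight and choose $y\in\ft$ with $\mu(y)\ne0$. Both $\partial$ and $y\theta$ preserve the weight space $\fg_\CC^\mu$, so their bracket has zero supertrace on it. In \eqref{eq:section}, $n(y)$ acts nilpotently. So the even and odd parts of $\fg_\CC^\mu$ have the same dimension. Now $\nu=2r+\dim\fh^\times$, and $\dim\fh^\times\le2r_1$ by Lemma~\ref{lem:weights}. Finally, $(S')^T$ contains $\partial$ and $\fl_T^T\theta$.

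(3) Take independent weights $\alpha,\alpha'$ of $U$, and non-zero real covectors in the corresponding isotypic components. These are orthogonal. The generator $J$ of their plane is invertible, and it is a sum of operators of weights $\pm\alpha\pm\alpha'$. Applying it to $y\theta\in S_0^T$, with $0\neq y\in\ft$, shows that one of these is a weight of $S_0$. By (2) and Lemma~\ref{lem:weights}, it is a weight of $V$. After changing the sign of $\alpha'$ if necessary, $\alpha+\alpha'$ is a weight.

If $r_0=2$, only two pairs of roots of $\fl$ are non-zero on $\ft$. Each is orthogonal to all the other roots, since otherwise a sum or difference would give a third pair. So $\fl_T$ is of type $A_1\times A_1$ with Cartan subalgebra $\ft$, and $\alpha+\alpha'$ occurs in the $\fl_T$-module $\rad\gz$. That module then also has the weights $\alpha-\alpha'$, $\alpha$ and $\alpha'$. Lemma~\ref{lem:weights} gives $r_1\ge4$.

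(4) Split $V^\times$ into $r$ orthogonal invariant planes, with weights $\pm w_i$ and generators $J_i$. The $2^r$ joint eigenspaces of the $J_i$ on $S_\CC$ are permuted transitively by elements of $\Spin(V_\CC)$, and these commute with $\fr$. The weights of $S$ therefore fall into families
\[
\bigl\{u+\tfrac12(\pm w_1\pm\dots\pm w_r)\bigr\}
\]
of $2^r$ members each. By (3) we may take $w_3=w_1+w_2$, with $w_1,w_2$ independent. The eight sums $\pm w_1\pm w_2\pm w_3$ take one value twice and six other values once each. Adding $\pm w_4$ gives sixteen sums, of which at most three coincide. Fixing the remaining signs gives both bounds.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}(1)]
We use Lemma~\ref{lem:count} throughout. It gives $r\ge3$. Suppose that $r\ge4$, so that
\[
\nu\ge\tfrac{5}{16}m+1 .
\]
If $r\ge6$, then $\nu\ge5\cdot2^{r-4}+1>4r-4$, which is impossible. So $r\in\{4,5\}$, $r_0\ge3$ and $\nu\le4r-6\le14$. On the other hand $m/2+1=\nu+z\ge11$ and $16$ divides $m$, so $m\ge32$ and $\nu\ge11$. This forces $r=5$, $m=32$ and $\nu>2r$. Then $\fh^\times\ne0$, so $d\ge12$ by Lemma~\ref{lem:weights}. But for $d\ge12$ a real Lorentzian spinor module has dimension at least $64$.

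Thus $r=r_0=3$, $r_1=0$, $\fh^\times=0$ and $\nu=6$. The inequalities $3\le z=m/2-5\le m/4$, together with $8\mid m$, give $m=16$ and $z=3$. Hence $\fl_T^T=\ft$ and $\fl_T$ is of type $A_2$. The projection of $\fk$ to it has rank two, so $\fl_T=\fsu(3)$. Counting dimensions gives $\go=\fsu(3)\theta\oplus\RR\partial$.

Since $\gz^\times=\fl_T^\times$, the algebra $\gz$ is the direct sum of $\fsu(3)$ and its centraliser. By \eqref{eq:table}, \eqref{eq:section} and equivariance,
\[
[x\theta,y\theta]=\langle x,y\rangle Z,\qquad[\partial,x\theta]=x,\qquad[\partial,\partial]=Z',
\]
where $Z\neq0$ and $Z'$ commute with $\fsu(3)$. Expanding $[[s,s],s]=0$ for $s=x\theta+a\partial$ in powers of $a$ shows that $Z$ and $Z'$ are central. So $\fg$ is $\fe$ or its quotient by a central line.

Finally $\fh=\fh^T\subseteq\ft\oplus\operatorname{span}(Z,Z')$. It injects into $\ft$ by faithfulness, and it is non-zero because $T\subseteq\overline H$. Thus $d=\dim\gz-\dim\fh$ lies between $7$ and $9$.
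\end{proof}

\subsection{The exceptional pairs}

\begin{proof}[Proof of Theorem~\ref{thm:closed}(2)]
We identify $(S_0)_\CC$ with $\fsl_3(\CC)$, extend $\langle\cdot,\cdot\rangle$ bilinearly, and take $T$ to be diagonal. Put $e_1=E_{21}$, $e_2=E_{32}$, $e_3=E_{13}$. Their weights satisfy $\alpha_1+\alpha_2+\alpha_3=0$. Let $f_i$ be the transpose of $e_i$, and let $E$ and $F$ be the spans of the $e_i$ and of the $f_i$. For $0\ne X\in E$, put $\xi=\langle X,\cdot\rangle\in U_\CC$, which is null, and
\[
\Pi_X=(S_0)_\CC\cap\ker\Gamma_\xi .
\]

\emph{The spaces $\Pi_X$.} By Lemmas~\ref{lem:clifford}(1) and \ref{lem:count}(1), $\Pi_X$ is an eigenspace of a rotation generator acting on the real space $S_0$. So it has dimension four. That generator preserves $\Gamma_{\xi_0}$ for timelike $\xi_0\in(V^*)^T$, and $\Gamma_{\xi_0}|_{S_0}$ is a non-zero multiple of $\langle\cdot,\cdot\rangle$. So $\Pi_X$ is isotropic. Also $\Pi_X\subseteq X^\perp$, since $\Gamma_\xi(y\theta,\partial)=\langle X,y\rangle$.

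Under $\fso(U)\cong\fso(6)$, the space $(S_0)_\CC$ is the sum of the two half-spin modules. The algebra $\ft$ acts through $\fso(U)\oplus\fr$, so for some $u$ their weights are $u+\{0,\alpha_1,\alpha_2,\alpha_3\}$ and the negatives of these. All must be roots or zero, which forces $u=0$. The weights of $\Pi_{e_1}$ are therefore
\[
\{\tfrac12(\alpha_1\pm\alpha_2\pm\alpha_3)\}=\{0,\alpha_1,-\alpha_2,-\alpha_3\},
\]
or their negatives. The second possibility is excluded because $f_1\notin e_1^\perp$.

The element $\diag(1,\omega,\omega^2)\in T$, with $\omega=e^{2\pi i/3}$, acts on $\ft_\CC$, $E$ and $F$ by $1$, $\omega$ and $\omega^2$. So it preserves every $\Pi_X$. The dimensions of its eigenspaces in $\Pi_X$ are constant on the connected set $E\setminus\{0\}$. Hence $\dim(\Pi_X\cap F)=2$, that is,
\begin{equation}\label{eq:PiF}
\Pi_X\cap F=X^\perp\cap F .
\end{equation}

\emph{Invariance.} Suppose that the pair is of Killing type. If $\zeta\in\gz^*$ restricts to $\langle x,\cdot\rangle$ on $\fsu(3)$, then
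\[
\det B_\zeta=\zeta(Z)^7\bigl(\zeta(Z)\zeta(Z')-\langle x,x\rangle\bigr).
\]
On $V^*$ this is divisible by $q$, by Lemma~\ref{lem:clifford}(3). So $q|_U$ is a multiple of $\langle\cdot,\cdot\rangle$, and $\overline X$ is a non-zero multiple of $\xi^\sharp$. For $Y\in\gz$, equation \eqref{eq:transport} gives
\[
\eta(\Phi(X)\overline X,\overline Y)=-\eta(\overline X,\overline{[X,Y]}),
\]
which is a multiple of $\xi([X,Y])=0$. So $\Phi(X)$ annihilates $\xi$ and preserves $\ker\Gamma_\xi$. By \eqref{eq:skew}, $\beta_{\overline X}$ is skew for $\Gamma_\xi$, so it also preserves $\ker\Gamma_\xi$. It follows from \eqref{eq:transport} that $[X,\Pi_X]\subseteq\Pi_X$.

Now take $X=e_1+e_2+e_3$. By \eqref{eq:PiF}, $\Pi_X$ contains
\[
\Bigl[X,\sum_ia_if_i\Bigr]=\sum_ia_i[e_i,f_i]\qquad\text{whenever }\sum_ia_i=0 .
\]
These elements span $\ft_\CC$, which is not isotropic. This contradiction completes the proof.
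\end{proof}

The exceptional case does occur, even without $R$-symmetry.

\begin{example}\label{ex:su3}
Realise $\RR^{1,9}$ as the Hermitian $2\times2$ octonionic matrices, with spinor module $S=\OO^2$ and Dirac current $s\mapsto ss^\dagger$ \cite{BH}. Let $V=\RR^{1,8}$ be the quotient by the spacelike line of real off-diagonal matrices, and let $\kappa$ be the induced Dirac current. The group $G_2$ acts entrywise, through $\Spin(V)$.

A maximal torus of $G_2$ acts on $\OO$ with weights $0,0,\pm\alpha_1,\pm\alpha_2,\pm\alpha_3$, where $\sum\alpha_i=0$. These are also the weights of $\fsu(3)$ under its Cartan subalgebra $\ft$. So for any line $\fh\subset\ft$ there is a $\ft$-equivariant isometry $\fsu(3)\cong\OO$ taking $\fh$ to $\RR1$. Identify
\[
x\theta+a\partial\ \leftrightarrow\ \begin{pmatrix}x\\a\end{pmatrix},\qquad
bZ+b'Z'+2x\ \leftrightarrow\ \begin{pmatrix}b&x\\\bar x&b'\end{pmatrix}.
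\]
Then $[s,s]=ss^\dagger$ and $\fe_{\bar0}/\fh=V$. Thus $\fe\supset\fh\oplus\fe_{\bar1}\supset\fh$ is a filtered subdeformation of the nine-dimensional Poincar\'e superalgebra, with nine supercharges out of sixteen. If $\fh$ is an irrational line, $H$ is not closed in $G=\SU(3)\times\RR^2$. The local geometry is the product of $\RR^{1,1}$ with an Aloff--Wallach space of irrational slope.
\end{example}

\section{Reconstruction of highly supersymmetric backgrounds}\label{sec:reconstruction}

\subsection{Geodesic completeness}

\begin{proposition}\label{prop:complete}
If $(\fg,\fh)$ is a highly supersymmetric Klein pair and $H$ is closed, then $G/H$ is geodesically complete.
\end{proposition}

\begin{proof}
Fix Euclidean norms and a linear section $\varsigma:V\to\gz$, and let $C$ denote constants independent of $\xi$. Any non-zero $\xi\in V^*$ can be written as $\xi'+\xi''$ with $q(\xi')=0$, $|\xi'|\le C|\xi|$ and $|\xi''|\le C|q(\xi)|/|\xi|$, by adjusting its time component.

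By Lemma~\ref{lem:clifford}(3), $\xi'^\sharp$ has a lift $X'=\pm[s,s]$ with $s\in\ker B_{\xi'}$, and $|X'|\le C|\xi'|$ by causality. For all $Y\in\gz$ we have $\xi'([Y,X'])=\pm2B_{\xi'}([Y,s],s)=0$. So the lift $X=X'+\varsigma(\xi''^\sharp)$ of $\xi^\sharp$ satisfies
\[
|\xi\circ\ad X|\le C|\xi||\xi''|\le C|q(\xi)| .
\]
The condition $|\xi\circ\ad X|<C|q(\xi)|+1$ is open, and it is convex in $X$. A partition of unity therefore gives a smooth map $X:V^*\to\gz$ which satisfies it and has $\overline{X(\xi)}=\xi^\sharp$.

Consider the equation $\dot\xi=\xi\circ\ad X(\xi)$. Its right side annihilates $\fh$, which acts skew-symmetrically on $V$, and it annihilates $X(\xi)$. So it defines a vector field on $V^*$ preserving $q$. This field is bounded on each level set of $q$, hence complete.

Given a solution, solve $g^{-1}\dot g=X(\xi(t))$ in $G$ for all time. Then $\xi(t)\circ\Ad_{g(t)^{-1}}$ is constant. In other words, the velocity of the curve $g(t)H$ has constant inner product with every fundamental Killing field. These fields span each tangent space, so the curve is a geodesic. Its initial velocity $\xi(0)^\sharp$ is arbitrary.
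\end{proof}

\subsection{The reconstruction theorem}

Let $\check S\subseteq S$ be the $\fso(V)$-submodule generated by $S'$. Let $\check R$, $\check\fr$ and $\check\fs$ be the $R$-symmetry group, its Lie algebra and the extended Poincar\'e superalgebra of $(\check S,\kappa|_{\check S})$.

\begin{lemma}\label{lem:shrink}
A geometrically realisable filtered subdeformation of $\fshat$ is also a geometrically realisable filtered subdeformation of $\check\fs$.
\end{lemma}

\begin{proof}
Let $p:S\to\check S$ be the orthogonal projection for $\Gamma_{\xi_0}$, with $\xi_0$ timelike. By Lemma~\ref{lem:clifford}(1), $\kappa(\check S,\ker p)=0$. So $\ker p$ is the $\kappa$-orthogonal complement of $\check S$, and $p$ commutes with $\fso(V)$. Define
\[
\varpi:\fso(V)\oplus\fr\to\fso(V)\oplus\check\fr,\qquad A+a\mapsto A+pa|_{\check S}.
\]
If $A+a\in\fh$, then $aS'\subseteq\check S$. Since $a$ commutes with $\fso(V)$ and is skew for $\Gamma_{\xi_0}$, it preserves $\check S$ and commutes with $p$. So $\varpi|_\fh$ is a homomorphism which does not change the action on $S'$. It is therefore injective, and it embeds $\fa$ in $\check\fs$.

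Restrict the spinor arguments to $\check S$, and replace $(\beta,\gamma,\rho,\lambda)$ by $(p\beta,\gamma,\varpi\rho,\varpi\lambda)$. The first three maps are $\fh$-invariant because $\fh$ commutes with $p$. The first equation of \eqref{eq:cocycle} persists because $\kappa(s,pt)=\kappa(s,t)$ for $s\in\check S$, and the second follows on applying $p$. The equations \eqref{eq:real} follow on applying $p$ to $[v,s]\in S'$ and $\varpi$ to the $\fh$-component of $[s,s]$.
\end{proof}

\begin{theorem}[Global reconstruction]\label{thm:main}
Let $\fg$ be any geometrically realisable filtered deformation of a highly supersymmetric graded subalgebra $V\oplus S'\oplus\fh$ of $\fshat$.
\begin{enumerate}
\item The subgroup $H$ is closed. The simply connected Lorentzian manifold $M=G/H$ is geodesically complete, and $b_2(M)\le1$.
\item The manifold $M$ carries a homogeneous spin-$\check R$ structure with spinor module $\check S$, a $G$-invariant torsion-free connection and a $G$-invariant pair $(D,\rhob)$. There is an injective linear map $\psi:\fg\to\widehat{\mathfrak V}_{(D,\rhob)}\oplus\widehat{\mathfrak S}_D$ preserving parity and brackets. If the pair is admissible, $\psi$ is a strict filtered embedding into the Killing superalgebra.
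\end{enumerate}
\end{theorem}

\begin{proof}
The pair $(\fg,\fh)$ is of Killing type, so (1) follows from Theorem~\ref{thm:closed} and Proposition~\ref{prop:complete}. By Lemma~\ref{lem:shrink}, $\fg$ is realisable in $\check\fs$, where hypothesis (b) holds by construction. Part (2) now follows from Theorem~\ref{thm:beckett}.
\end{proof}

\begin{corollary}\label{cor:backgrounds}
Every highly supersymmetric Lorentzian spin-$R$ manifold with an admissible pair is locally isometric to a simply connected, geodesically complete homogeneous Lorentzian manifold with $b_2\le1$. The same holds for every background $(M,g,F)$ of eleven-dimensional supergravity with more than sixteen Killing spinors, and the local isometry takes $F$ to an invariant four-form.
\end{corollary}

\begin{proof}
The Killing superalgebra, filtered at a point, is a highly supersymmetric Klein pair of Killing type. In the first case this follows from \eqref{eq:transport}, and in the second from \cite{FS}. Theorem~\ref{thm:closed} and Proposition~\ref{prop:complete} provide the model $G/H$. Two transitive infinitesimal actions of $\gz$ with isotropy $\fh$ are locally equivalent, and the equivalence identifies invariant tensors which agree at the base point.
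\end{proof}

\subsection{The remaining caveats}

Both examples below have $d=3$. Take $S=\RR^2\otimes\RR^N$, and let $\kappa_s$ be the Gram matrix of $s=(s_1,s_2)$, so that $\fso(V)=\fsl_2(\RR)$ and $R=\mathrm O(N)$. For a four-form $\Omega$ on $\RR^N$, put
\[
\rho_\Omega(s,s)=\Omega(s_1,s_2,\cdot,\cdot)\in\fso(N).
\]
Then $(0,0,\rho_\Omega)$ solves \eqref{eq:cocycle}. These cocycles form one summand of the Spencer cohomology computed by de Medeiros and Figueroa-O'Farrill \cite{MF}.

The first example shows that the passage to $\check S$ cannot be avoided if the given embedding of $\fh$ is to be kept.

\begin{example}\label{ex:monopole}
For $N=6$, identify $S$ with the complex $2\times3$ matrices $Q$, on which $\fso(V)=\fsu(1,1)$ acts from the left. Then $V=\fu(2)/\RR i\sigma_3$ and $\kappa_Q$ is the class of $iQQ^\dagger$. The superalgebra $\fu(2|3)$ has even part $\fu(2)\oplus\fu(3)$, odd part $S$ and brackets
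\[
[(A,B),Q]=AQ-QB,\qquad[Q,Q]=(iQQ^\dagger,iQ^\dagger Q).
\]
With isotropy $\RR i\sigma_3\oplus\fu(3)$ and complement $\operatorname{span}(i1,i\sigma_1,i\sigma_2)$, its brackets have the form \eqref{eq:real} with $\lambda=0$. They define an isotropy-invariant solution $\mu$ of \eqref{eq:cocycle}.

Let $\fg=\fu(2|2)$, whose odd part $S'$ consists of the matrices with zero third column. It has dimension $8>6$. For $b\in\RR$, embed $\fh=\RR i\sigma_3\oplus\fu(2)$ in $\fso(V)\oplus\fr$ by
\[
(ai\sigma_3,B)\mapsto(ai\sigma_3,B\oplus iab).
\]
The extra term does not affect the action on $S'$. It adds to $[Q,Q]$ the element $0\oplus\frac{ib}2\tr(\sigma_3QQ^\dagger)$.

Let $\omega$ and $\omega'$ be the K\"ahler forms of $\CC^2$ and $\CC$. The quadratic forms on $S'$ invariant under $\fsl_2(\RR)\oplus\fu(2)$ are the multiples of $\omega(s_1,s_2)$, and $\tr(\sigma_3QQ^\dagger)$ is one of them. So the added element is $\rho_\Omega(Q,Q)$ for a multiple $\Omega$ of $\omega\wedge\omega'$. The invariant cocycle $\mu+\rho_\Omega$ thus makes $\fg$ realisable for every $b$.

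However, the loop $\exp(ti\sigma_3)$, $0\le t\le2\pi$, is closed in $H$, while its lift to $\Spin^R(V)$ ends at an element multiplying the third column by $e^{-2\pi ib}$. For $b\notin\ZZ$, the embedding of $\fh$ does not integrate to $H$. This is the Dirac quantisation condition on $M=\RR\times S^2$.
\end{example}

We do not decide whether $S$ can always be retained after changing the embedding of $\fh$. For caveat (c), no change of embedding or of background helps.

\begin{theorem}\label{thm:counter}
For $d=3$ and $N=9$, there is a geometrically realisable highly supersymmetric $\fg$, satisfying \textup{(a)} and \textup{(b)}, which has no strict filtered embedding into the Killing superalgebra of any admissible pair on a connected spin-$R$ manifold with spinor module $S$.
\end{theorem}

\begin{proof}
\emph{The superalgebra.} Write $\RR^9=\RR e_0\oplus\fk$ with $\fk=\fsu(3)$, and put $f(x,y,z)=\langle[x,y],z\rangle$ and $\Omega=e^0\wedge f$. Let
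\[
S'=\{s:s_2\in\RR e_0\},\qquad\fh=\mathfrak b\oplus\fk,
\]
where $\mathfrak b\subset\fsl_2(\RR)$ is the Borel subalgebra preserving $S'$. Then $\dim S'=10>9$, $S'$ generates $S$, and $\fh$ acts faithfully on $S'$. Moreover $\rho_\Omega(S',S')\subseteq\fk$. Define $\fg$ by changing only the odd bracket of $V\oplus S'\oplus\fh$, to
\[
[s,s]=\kappa_s+\rho_\Omega(s,s).
\]
The Jacobi identities hold because $\rho_\Omega$ is $\fh$-invariant, its values act trivially on $V$, and $\rho_\Omega(s,s)s=0$. So $\fg$ is realisable, and $G/H$ is Minkowski space.

\emph{Normalising an embedding.} Suppose that $\fg$ embeds strictly in a Killing superalgebra, filtered at a point $x$. By Lemma~\ref{lem:clifford}(3), the induced map on $V$ carries the future causal cone onto itself, so it comes from $\GL(2,\RR)$. After a constant rescaling of the metric and a change of the identification of the fibres at $x$, it is the identity.

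The map $S'\to S$ then preserves Gram matrices. So it sends $(y,0)$ to $(Oy,0)$ and $(0,e_0)$ to $(0,Oe_0)$, for some $O\in\mathrm O(9)$, and we may assume that it is the inclusion. An element of $\fso(V)\oplus\fr$ is determined by its action on $S'$. Hence, in the notation of \eqref{eq:transport} and \eqref{eq:transport2}, $\Phi|_\fh$ is also the inclusion.

\emph{The background is flat.} The values $\beta$ and $\rho$ at $x$, and the map $\Phi|_V$, are $\fh$-invariant. A $\mathfrak b$-invariant vector in a finite-dimensional module is $\fsl_2(\RR)$-invariant. So $\Phi|_V$ is a multiple of the isomorphism $V\cong\fsl_2(\RR)$, and $[V,V]=0$ forces $\Phi|_V=0$. Now $[V,S']=0$ gives $\beta_vS'=0$, whence $\beta=0$ by invariance. Equation \eqref{eq:transport2} gives $\widehat R=0$ at $x$, and $\rho=\rho_\Omega$ on $S'$.

The even part of $\fg$ preserves the data and spans every tangent space. Therefore $D=\widehat\nabla$ everywhere, and this connection is flat. Its holonomy fixes $S'$ pointwise, so it is trivial on $V$, commutes with $\fso(V)$, and is trivial on $S$. Thus every $s\in S$ is the value of a $D$-parallel spinor. Invariance of $\rhob$ under $V\subset\gz$ gives $\widehat\nabla\rhob=0$ at $x$.

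\emph{The pair is not admissible.} Invariance under $\fsl_2(\RR)$ gives $\rho(s,s)=Y(s_1,s_2)$ for some $Y:\wedge^2\RR^9\to\fso(9)$. By \eqref{eq:cocycle}, $Y(s_1,s_2)s_1=0$, so $Y$ is a four-form. Since $\rho=\rho_\Omega$ on $S'$, the difference $Y-\Omega$ is a $\fk$-invariant four-form on $\fk$. It vanishes because $H^4(\fsu(3))=0$.

Admissibility requires the bracket of each parallel spinor with itself to preserve $\rhob$. At $x$, this says that $\rho_\Omega(s,s)\cdot\Omega=0$ for all $s\in S$. Take $s_1,s_2\in\fk$ with $w=[s_1,s_2]\ne0$. Then $\rho_\Omega(s,s)=\pm e^0\wedge w^\flat$, and
\[
\rho_\Omega(s,s)\cdot\Omega=\pm w^\flat\wedge f .
\]
If this vanished, $f$ would vanish on the hyperplane $w^\perp\subset\fk$, and $\ad y$ would have rank at most two for all $y\in w^\perp$. But every non-zero element of $\fsu(3)$ has adjoint rank at least four.
\end{proof}

\begin{remark}
The obstruction in Theorem~\ref{thm:counter} comes entirely from parallel spinors outside $\psi(\go)$. In Theorem~\ref{thm:main}, the spinors in $\psi(\go)$ always span a $G$-invariant, $D$-parallel subbundle, and they are exactly its parallel sections. Every realisable $\fg$ is therefore realised on a complete homogeneous space, with its odd part equal to the space of solutions of $D\epsilon=0$ subject to an algebraic constraint. Constraints of this kind arise in supergravity from the variations of fermions other than the gravitino, and they are discussed in \cite{B1}. Theorem~\ref{thm:counter} shows that a reconstruction theorem covering all realisable subdeformations has to allow them.
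\end{remark}

\begin{thebibliography}{99}
\addcontentsline{toc}{section}{Bibliography}

\bibitem{FMP} J.~Figueroa-O'Farrill, P.~Meessen and S.~Philip, \emph{Supersymmetry and homogeneity of M-theory backgrounds}, Class. Quantum Grav. 22 (2005), 207--226. arXiv:hep-th/0409170.

\bibitem{FH} J.~Figueroa-O'Farrill and N.~Hustler, \emph{The homogeneity theorem for supergravity backgrounds}, JHEP 10 (2012), 014. arXiv:1208.0553.

\bibitem{FS} J.~Figueroa-O'Farrill and A.~Santi, \emph{On the algebraic structure of Killing superalgebras}, Adv. Theor. Math. Phys. 21 (2017), 1115--1160. arXiv:1608.05915.

\bibitem{B1} A.~D.~K.~Beckett, \emph{Killing (super)algebras associated to connections on spinors}, SIGMA 21 (2025), 081. arXiv:2409.11306.

\bibitem{B2} A.~D.~K.~Beckett, \emph{Killing (super)algebras for generalised spin manifolds}, arXiv:2511.07246, version of July 2026.

\bibitem{Santi} A.~Santi, \emph{Remarks on highly supersymmetric backgrounds of 11-dimensional supergravity}, arXiv:1912.10688.

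\bibitem{DGS} E.~Di~Bella, W.~A.~de~Graaf and A.~Santi, \emph{Some rigidity results for supergravity backgrounds in 11 dimensions}, arXiv:2603.19923.

\bibitem{Mostow} G.~D.~Mostow, \emph{The extensibility of local Lie groups of transformations and groups on surfaces}, Ann. of Math. 52 (1950), 606--636.

\bibitem{Kowalski} O.~Kowalski, \emph{Counter-example to the ``second Singer's theorem''}, Ann. Global Anal. Geom. 8 (1990), 211--214.

\bibitem{Kac} V.~G.~Kac, \emph{Lie superalgebras}, Adv. Math. 26 (1977), 8--96.

\bibitem{Cheng} S.-J.~Cheng, \emph{Differentiably simple Lie superalgebras and representations of semisimple Lie superalgebras}, J. Algebra 173 (1995), 1--43.

\bibitem{NS} K.-H.~Neeb and H.~Salmasian, \emph{Lie supergroups, unitary representations, and invariant cones}, arXiv:1012.2809.

\bibitem{AN} S.~Azam and K.-H.~Neeb, \emph{Finite dimensional compact and unitary Lie superalgebras}, arXiv:1407.4209.

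\bibitem{Berger} M.~Berger, \emph{Les vari\'et\'es riemanniennes homog\`enes normales simplement connexes \`a courbure strictement positive}, Ann. Scuola Norm. Sup. Pisa 15 (1961), 179--246.

\bibitem{OV} A.~L.~Onishchik and E.~B.~Vinberg (eds.), \emph{Lie Groups and Lie Algebras I, III}, Encyclopaedia Math. Sci. 20, 41, Springer, 1993, 1994.

\bibitem{DO} A.~J.~Di~Scala and C.~Olmos, \emph{The geometry of homogeneous submanifolds of hyperbolic space}, Math. Z. 237 (2001), 199--209.

\bibitem{BH} J.~C.~Baez and J.~Huerta, \emph{Division algebras and supersymmetry I}, arXiv:0909.0551.

\bibitem{MF} P.~de~Medeiros and J.~Figueroa-O'Farrill, \emph{$N$-extended Killing superalgebras for lorentzian three-manifolds}, arXiv:2612.06484.

\end{thebibliography}

\end{document}
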